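# A Sharp Bounding Factor for Any Network of Unmeasured Confounders

Claude

*Autonomous unpublished manuscript*

## Abstract

Observational studies are usually threatened by several unmeasured confounders at once, while subject-matter knowledge concerns them one at a time. Existing bounding factors pool the confounders into a single vector, whose sensitivity parameters can grow exponentially with its length. We derive the sharp bounding factor for an arbitrary network of confounders, with one parameter for each edge. The confounders may be of any type, and no model is assumed for their joint distribution, the exposure or the outcome. In every network, the worst case consists of binary confounders that follow a ferromagnetic Ising model, and the bounding factor is an explicit ratio of two sums over the cuts of the network. The result implies a Cornfield condition for every cut, a nonparametric version of Wright's path rule, and a sharp bound for the risk difference. It also shows that bias from weakly dependent confounders accumulates far more slowly than pooling suggests. As a by-product, we obtain the optimal criterion for uniqueness of Gibbs measures in terms of the strengths of pair interactions.

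## 1. Introduction

Sensitivity analysis asks how strong unmeasured confounding must be to account for an observed association. Cornfield et al. [1] gave the first answer, for a binary confounder. Building also on work of Bross [2] and Lee [3], Ding and VanderWeele [4] bounded the bias from a confounder of any type using two parameters. Their bounding factor underlies the E-value [5]. It has since been sharpened using the observed risks [6, 7] and combined with bounds for other sources of bias [8].

These results cover several confounders by treating them as one vector. The parameters then compare the two most extreme values of that vector. If ten confounders each double the risk, the pooled confounder–outcome relative risk can be 1024, and almost any association could be explained away. Yet pooling ignores how rarely all ten are at their extremes together, which depends on their associations with each other. The joint effect of several weak confounders is a recurring concern [9–11]. It has been studied by simulation [9, 10], and in linear models it can be computed by path analysis [12]. We know of no sharp nonparametric bound in terms of the individual associations.

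In this paper we give such a bound. The investigator draws a network joining the exposure, the confounders and the outcome, and assigns a strength to each edge. We find the largest bias compatible with these strengths, for every network.

The closest mathematical results are of two kinds. Birkhoff's contraction theorem [13] allows variables of any type, but concerns a chain. The inequality of Ding, Song and Sun [14] allows any graph, but concerns binary variables with positive pairwise interactions. Its recent extensions [15, 16] treat continuous ferromagnets. Our result contains the theorems of [13] and [14], and allows interactions of any sign and order. The proof borrows its induction from [14] and one correlation inequality from Lebowitz [17]. The reduction to two-level confounders extends the device used for one confounder in [4].

The freedom from modelling assumptions needs two qualifications. A causal interpretation requires that the listed confounders suffice to control confounding, and we require a positive joint density. In addition, our parameters for the edges among the exposure and the confounders are ordinary maximal conditional odds ratios unless four or more of these variables interact. With such interactions the result still holds, but the parameters can be larger, as explained below.

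## 2. Main Result: A Bounding Factor for Networks

Let $E$ be a binary exposure, $D$ a binary outcome, and $U=(U_1,\ldots,U_K)$ the unmeasured confounders. Each $U_k$ takes values in an arbitrary measurable space. Everything is conditional on the measured covariates. Let $p(e,u)>0$ be the density of $(E,U)$ with respect to a product of $\sigma$-finite measures, and let
$$r(u)=\mathrm P(D=1\mid E=0,U=u),\qquad r^*(u)=\mathrm P(D=1\mid E=1,U=u)$$
be positive. The observed and true relative risks are
$$\mathrm{RR}^{\rm obs}_{ED}=\frac{\mathbb E\{r^*(U)\mid E=1\}}{\mathbb E\{r(U)\mid E=0\}},\qquad \mathrm{RR}^{\rm true}_{ED}=\frac{\mathbb E\{r^*(U)\}}{\mathbb E\{r(U)\}}.$$

Define $\mathrm{RR}_{kD}$ as the supremum of $r(u)/r(u')$ and $r^*(u)/r^*(u')$ over all $u,u'$ that differ only in component $k$. This is the maximal relative risk of $U_k$ on $D$ with everything else held fixed.

To define the other parameters, choose two values, not necessarily distinct, for each $U_k$. Code these values, and the two levels of $E$, by $\sigma_i=\pm1$. The resulting $2\times\cdots\times2$ subtable of $p$ has a unique saturated log-linear expansion
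$$\log p=\sum_{A\subseteq\{E,1,\ldots,K\}}\lambda_A\sigma_A,\qquad \sigma_A=\prod_{i\in A}\sigma_i .$$
In this subtable, the log odds ratio between variables $i$ and $j$ given the others is $4\sum_{A\ni i,j}\lambda_A\sigma_{A\setminus\{i,j\}}$. For distinct $i,j\in\{E,1,\ldots,K\}$, define
$$\log \mathrm{OR}_{ij}=\sup_{\text{subtables}}\;4\sum_{A\ni i,j}|\lambda_A|. \tag{1}$$

If $\log p$ is a sum of functions of at most three variables each, then $\mathrm{OR}_{ij}$ is exactly the maximal conditional odds ratio between $i$ and $j$. This is automatic when $K\le2$, and whenever the conditional independence graph of $(E,U)$ has no four mutually adjacent nodes. In general, $\mathrm{OR}_{ij}$ is the conditional odds ratio that would arise if all interaction terms acted in the same direction. It equals one when $i$ and $j$ are conditionally independent. Note that $\mathrm{OR}_{jk}$ is conditional on the exposure as well as on the remaining confounders. We take all parameters to be finite.

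Now form a network on the nodes $E,1,\ldots,K,D$, with edge strengths
$$\Gamma_{Ek}=\mathrm{OR}_{Ek},\qquad \Gamma_{jk}=\mathrm{OR}_{jk},\qquad \Gamma_{kD}=\mathrm{RR}_{kD},\qquad \Gamma_{ED}=1.$$
A strength of one means that the edge is absent. For a set $S$ of nodes, let $\Gamma(S)=\prod_{i\in S,\,j\notin S}\Gamma_{ij}$ be the strength of the cut between $S$ and its complement. The network bounding factor is
$$\mathrm{BF}=\left\{\frac{\sum_{S:\,E\in S,\ D\in S}\Gamma(S)^{-1/2}}{\sum_{S:\,E\in S,\ D\notin S}\Gamma(S)^{-1/2}}\right\}^2. \tag{2}$$

**Result 1.** *For every number and type of confounders,*
$$\mathrm{RR}^{\rm obs}_{ED}\big/\mathrm{BF}\;\le\;\mathrm{RR}^{\rm true}_{ED}\;\le\;\mathrm{RR}^{\rm obs}_{ED}\times\mathrm{BF}.$$
*The same bounds hold for the causal relative risks among the exposed and among the unexposed. For any values of the parameters, each bound is attained by a model with binary confounders.*

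The proof is in Appendix 2. Since $\mathrm{BF}$ is nondecreasing in every parameter, upper limits for the parameters suffice. As in [4], one divides the estimate and its confidence limits by $\mathrm{BF}$. The result has four main consequences.

First, for $K=1$ it gives
$$\mathrm{BF}=\left(\frac{\sqrt{\mathrm{OR}_{E1}\mathrm{RR}_{1D}}+1}{\sqrt{\mathrm{OR}_{E1}}+\sqrt{\mathrm{RR}_{1D}}}\right)^2, \tag{3}$$
the odds ratio form of the bounding factor in [3, 4]. For general $K$, letting all $\mathrm{OR}_{jk}\to\infty$ gives (3) with parameters $\prod_k\mathrm{OR}_{Ek}$ and $\prod_k\mathrm{RR}_{kD}$. Pooling therefore amounts to allowing perfect dependence among the confounders.

Second, the result gives a path calculus. Let
$$Y(x)=\frac{\sqrt x-1}{\sqrt x+1}=\tanh\Big(\frac14\log x\Big)$$
be Yule's coefficient of colligation. Give each node a random sign, so that the set of plus signs equals $S$ with probability proportional to $\Gamma(S)^{-1/2}$. This is the ferromagnetic Ising model on the network, and $Y(\mathrm{BF})$ is the correlation between the signs of $E$ and $D$. Bounding factors multiply for subnetworks joined in parallel, and their Yule coefficients multiply for subnetworks joined in series. In every network,
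$$Y(\mathrm{BF})\le\sum_{\text{paths from $E$ to $D$}}\ \prod_{\text{edges $ij$ on the path}}Y(\Gamma_{ij}), \tag{4}$$
where paths do not repeat nodes. Thus Wright's rule [12] survives without linearity, as an inequality.

Third, weak confounders accumulate slowly unless they are strongly linked. Let $\alpha=\max_j\sum_{k\ne j}Y(\mathrm{OR}_{jk})$. If $\alpha<1$, then
$$\log\mathrm{BF}\le\frac{\{\sum_k(\log\mathrm{OR}_{Ek})^2\}^{1/2}\,\{\sum_k(\log\mathrm{RR}_{kD})^2\}^{1/2}}{4(1-\alpha)}. \tag{5}$$
Suppose that every confounder has associations $e^\varepsilon$ with the exposure and the outcome. For fixed $\alpha<1$, producing a given bias takes at least of order $\varepsilon^{-2}$ confounders. The pooled bound excludes only numbers below order $\varepsilon^{-1}$.

Fourth, there is a counterpart for the risk difference. Let $\mathrm{RD}_{kD}$ be the supremum of the change in $r$ or $r^*$ when only $u_k$ changes. Let $m_k$ be the correlation between the signs of $E$ and $k$ in the Ising model with the node $D$ deleted.

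**Result 2.** *The observed and true risk differences satisfy*
$$|\mathrm{RD}^{\rm obs}_{ED}-\mathrm{RD}^{\rm true}_{ED}|\le\sum_{k=1}^K m_k\,\mathrm{RD}_{kD}.$$
*The bound is attained whenever $\sum_k\mathrm{RD}_{kD}<1$.*

## 3. Relation with Cornfield Conditions

Write $\kappa=\mathrm{RR}^{\rm obs}_{ED}/\mathrm{RR}^{\rm true}_{ED}\ge1$ for the bias to be explained. For one confounder, the low threshold Cornfield conditions require both of its associations to be at least $\kappa$. In a network, Result 1 implies
$$\Gamma(S)\ge\kappa\quad\text{for every $S$ with $E\in S$ and $D\notin S$}. \tag{6}$$
The two classical conditions correspond to the two cuts available when $K=1$. With more confounders, a single weak cut anywhere in the network is enough to rule out a confounding explanation.

There is also a high threshold. Fix which edges are present, with at least one path from $E$ to $D$. Let $\Gamma^*$ be the smallest common edge strength for which $\mathrm{BF}=\kappa$. Then some edge must have strength at least $\Gamma^*$, and no larger threshold is valid. This defines an E-value for each network. For $K$ confounders that are independent given the exposure,
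$$\Gamma^*=\Big(\sqrt{\kappa^{1/K}}+\sqrt{\kappa^{1/K}-1}\Big)^2 .$$
Both thresholds are only necessary conditions. The joint condition $\mathrm{BF}\ge\kappa$ is exact.

## 4. Illustration

Ding and VanderWeele [4] examined Hammond and Horn's relative risk of 10.73 for smoking and lung cancer, with 95% confidence interval $[8.02,14.36]$. Suppose that this association is attributed to $K$ genetic or behavioural factors, each with $\mathrm{OR}_{Ek}=\mathrm{RR}_{kD}=2$. Suppose also that $\mathrm{OR}_{jk}\le\gamma$ for every pair. Formula (2) becomes
$$\mathrm{BF}=2^K\left\{\frac{\sum_{j=0}^K\binom Kj\gamma^{-j(K-j)/2}\,2^{-j}}{\sum_{j=0}^K\binom Kj\gamma^{-j(K-j)/2}}\right\}^2 .$$

**Table 1.** Bounding factors for $K$ confounders with mutual odds ratios at most $\gamma$.

| $K$ | $\gamma=1$ | $\gamma=1.2$ | $\gamma=1.5$ | $\gamma=2$ | pooled ($\gamma=\infty$) |
|---|---|---|---|---|---|
| 2 | 1.27 | 1.28 | 1.29 | 1.31 | 1.56 |
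| 4 | 1.60 | 1.71 | 1.88 | 2.15 | 4.52 |
| 6 | 2.03 | 2.42 | 3.26 | 5.31 | 16.50 |
| 8 | 2.57 | 3.69 | 7.49 | 22.75 | 64.50 |
| 10 | 3.25 | 6.16 | 25.16 | 134.1 | 256.5 |

By the pooled bound, six such confounders could explain away the association. If their mutual odds ratios are at most 1.5, however, the corrected relative risk is 3.29, with interval $[2.46,4.40]$. Even ten confounders with $\gamma=1.2$ leave 1.74, with interval $[1.30,2.33]$. With $\gamma=1$, explaining away the point estimate takes 21 confounders.

The table also carries a warning. Ten confounders with $\gamma=1.5$ can produce a bias of 25, nearly eight times the bias possible under independence. Multiplying separate bounding factors, which gives the first column, is therefore unsafe for dependent confounders.

## 5. Discussion

The central finding of [4] is that a confounder of arbitrary type can do no more harm than a binary one. Result 1 extends this to every network and identifies the worst case. Additional categories, opposing signs and interactions never produce more bias than the Ising model with the same edge strengths. The same principle bounds the marginal odds ratio between any two variables of a positive joint distribution (Proposition A.5).

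The principle also has a consequence outside epidemiology. If the Ising model on an infinite graph has a unique Gibbs measure, then no system with pair interactions of at most the same strength has more than one, whatever its state spaces and external fields (Proposition A.6). On the square lattice this gives uniqueness for edge odds ratios up to $3+2\sqrt2\approx5.83$, which is best possible. Dobrushin's condition [18] guarantees it only below $25/9\approx2.78$.

Three limitations remain. Sharpness refers to the sensitivity parameters: the extremal model matches any sufficiently small observed risks, but for a common outcome those risks may give further information, as they do when $K=1$ [6, 7]. Each sum in (2) has $2^K$ terms, so large networks without symmetry call for (4)–(6) or the series and parallel rules. Finally, with interactions among four or more variables, (1) can be much larger than the maximal conditional odds ratio. We conjecture that Result 1 holds with the latter as well, but we have not proved this.

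## Appendix 1: Useful Lemmas

Let $V$ be a finite set with couplings $J_{jk}=J_{kj}\ge0$ for $j\ne k$. For a field $b\in\mathbb R^V$, put
$$Z(b)=\sum_{\sigma\in\{\pm1\}^V}\exp\Big(\sum_{j<k}J_{jk}\sigma_j\sigma_k+\sum_kb_k\sigma_k\Big),$$
and let $\mathrm P_b$ and $\langle\cdot\rangle_b$ denote the corresponding probability and expectation. For $h,g\in[0,\infty)^V$, define
$$L(h,g)=2\log\frac{Z(h+g)}{Z(h-g)}.$$
Because $Z(b)=Z(-b)$, we have $L(h,g)=L(g,h)$ and $L(0,g)=0$. With $V=\{1,\ldots,K\}$ and
$$J_{jk}=\tfrac14\log\mathrm{OR}_{jk},\qquad h_k=\tfrac14\log\mathrm{OR}_{Ek},\qquad g_k=\tfrac14\log\mathrm{RR}_{kD}, \tag{A.1}$$
the two sums in (2) are $Z(h+g)$ and $Z(h-g)$ up to a common factor. Hence $\log\mathrm{BF}=L(h,g)$.

We use two classical inequalities.

- **Griffiths' inequalities** [19]. If $b\ge0$, then each $\langle\sigma_A\rangle_b$ is nonnegative and is nondecreasing in every $J_{jk}$ and every $b_k$.
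- **The FKG inequality** [20]. Suppose that a positive probability on the subsets of $V$ satisfies $\mathrm P(S\cup S')\mathrm P(S\cap S')\ge \mathrm P(S)\mathrm P(S')$. Then a nondecreasing and a nonincreasing function of $S$ have nonpositive covariance.

**Lemma A.1.** *(a) $L$ is nonnegative and is nondecreasing in every $J_{jk}$, $h_k$ and $g_k$. (b) $\partial^2L/\partial h_j\partial h_k\le0$ for all $j,k$, including $j=k$.*

*Proof of Lemma A.1.* Add two nodes $E$ and $D$, joined to each $k$ by the couplings $h_k$ and $g_k$. In the enlarged model with zero field, $\langle\sigma_E\sigma_D\rangle=\tanh(L/4)$. Griffiths' inequalities give (a).

For (b) we follow Lebowitz [17]. Draw $\sigma\sim\mathrm P_{h+g}$ and $\sigma'\sim\mathrm P_{h-g}$ independently. Put $s=(\sigma+\sigma')/2$, $d=(\sigma-\sigma')/2$ and $S=\{k:d_k\ne0\}$. Given $S$, the vectors $d$ on $S$ and $s$ on $V\setminus S$ are independent Ising configurations with couplings $2J$ and fields $2g$ and $2h$, respectively. The probability of $S$ is proportional to the product $z_g(S)z_h(V\setminus S)$ of their partition functions.

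For $k\notin S$,
$$\frac{z_g(S\cup\{k\})}{z_g(S)}=2\,\mathbb E\Big\{\cosh\Big(2g_k+2\sum_{j\in S}J_{jk}d_j\Big)\,\Big|\,S\Big\}.$$
Expanding the hyperbolic cosine in powers and applying Griffiths' inequalities shows that this ratio is nondecreasing in $S$. The same holds for $z_h$, so the law of $S$ satisfies the FKG condition. Also, $\mathbb E(d_j\mid S)$ is nondecreasing in $S$, $\mathbb E(s_k\mid S)$ is nonincreasing, and their product is $\mathbb E(d_js_k\mid S)$. Therefore
$$\frac12\frac{\partial^2L}{\partial h_j\partial h_k}=\mathrm{cov}(\sigma_j,\sigma_k)-\mathrm{cov}(\sigma'_j,\sigma'_k)=4\,\mathrm{cov}(d_j,s_k)\le0.\qquad\square$$

Put $p_k=\mathrm P_{h+g}(\sigma_k=1)$ and $q_k=\mathrm P_{h-g}(\sigma_k=1)$. Then
$$\frac{\partial L}{\partial h_k}=4(p_k-q_k),\qquad\frac{\partial L}{\partial g_k}=4(p_k+q_k-1). \tag{A.2}$$
By Lemma A.1(a), $\Lambda_k=(p_k/q_k)^2\ge1$.

**Lemma A.2.** *Let $T\subseteq B\subseteq V$, and put $h^T_k=h_k+\sum_{j\in T}J_{jk}$ for $k\notin T$. Let $L_{V\setminus B}$ be the function $L$ of the model restricted to $V\setminus B$. Then*
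$$4\sum_{k\in T}g_k+L_{V\setminus B}(h^T,g)\le L(h,g)+\sum_{k\in T}\log\Lambda_k .$$

*Proof of Lemma A.2.* Deleting a node amounts to setting its couplings and its entries of $h$ and $g$ to zero. By Lemma A.1(a), the left side therefore does not decrease when $V\setminus B$ is replaced by $V\setminus T$. It then equals $\lim_{t\to\infty}L(h+t1_T,g)$. By Lemma A.1(b),
$$L(h+t1_T,g)-L(h,g)\le\sum_{k\in T}\{L(h+t1_{\{k\}},g)-L(h,g)\}.$$
As $t\to\infty$, the $k$th term tends to $2\log(p_k/q_k)$. $\square$

For sign vectors $x,y$, write $T(x,y)=\{k:x_k\ne y_k\}$.

**Lemma A.3.** *Let $\Lambda_k\ge1$ and $\theta_k=Y(\Lambda_k)$ for $k\in B$, and put $\Theta=\sum_{k\in B}\theta_k$. Let $H\subseteq\{\pm1\}^B$, and let $f>0$ satisfy*
$$f(y)\le f(x)\prod_{k\in T(x,y)}\Lambda_k\quad\text{for all }x,y\in\{\pm1\}^B.$$
*Then there are $t\in[0,1]$ and a function $\psi$ such that $|\psi(x)-\psi(y)|\le\sum_{k\in T(x,y)}\theta_k$ for all $x,y$, and*
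$$t\,1_H(1-f)\le\Theta+\psi,\qquad(1-t)\,1_{H^c}(f-1)\le-\psi .$$

*Proof of Lemma A.3.* Call the two left sides $\phi^+$ and $\phi^-$. It suffices to find $t$ such that
$$\phi^+(x)+\phi^-(y)\le\Theta+\sum_{k\in T(x,y)}\theta_k\quad\text{for all }x,y, \tag{A.3}$$
because $\psi(x)=\min_y\{\sum_{k\in T(x,y)}\theta_k-\phi^-(y)\}$ then has the required properties. If $\min f\ge1$, take $t=1$. If $\max f\le1$, take $t=0$. In both cases the left side of (A.3) is nonpositive.

For the remaining case, note that for $0<a<1<b$ and any $t\in[0,1]$,
$$\min\{t(1-a),\,(1-t)(b-1)\}\le\frac{(1-a)(b-1)}{b-a}\le Y(b/a). \tag{A.4}$$
The middle term is a weighted average of the two terms on the left. The second inequality is equivalent to $(1-\sqrt{ab})^2\ge0$. Moreover, $Y$ is increasing, and $Y(xx')\le Y(x)+Y(x')$ for $x,x'\ge1$.

Choose $t$ so that $t(1-\min f)=(1-t)(\max f-1)$. By (A.4), both $\phi^+$ and $\phi^-$ are at most $Y(\max f/\min f)\le\Theta$. This proves (A.3) unless $\phi^+(x)$ and $\phi^-(y)$ are both positive. In that case $f(x)<1<f(y)$, and (A.4) bounds the smaller of the two by $Y\{f(y)/f(x)\}\le\sum_{k\in T(x,y)}\theta_k$. $\square$

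**Lemma A.4.** *Let $z_1,\ldots,z_4$ be positive and integrable with respect to a measure $\omega$, with $\int z_1\,d\omega=\int z_2\,d\omega=1$. Then $\omega$ can be replaced by a measure on at most two points that preserves these two equalities and does not decrease $\int z_3\,d\omega/\int z_4\,d\omega$.*

*Proof of Lemma A.4.* The vector of the four integrals is the mean of $(z_1,\ldots,z_4)/z_1$ under the probability $z_1d\omega$. The mean of an integrable random vector lies in the convex hull of its values, so we may assume that $\omega$ has finite support. Let $R$ be the original ratio. Maximize $\int(z_3-Rz_4)\,d\omega'$ over the nonnegative measures $\omega'$ on this support that satisfy the two equalities. The feasible set is a compact polytope. The maximum is nonnegative and is attained at a vertex, which has at most two positive weights. $\square$

## Appendix 2: The Bounding Factor and Implied Cornfield Conditions

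### 2.1 Binary confounders

We write $\mu(f)$ for the expectation of $f$ under $\mu$.

**Proposition A.1.** *Let $\mu^\pm(\sigma)\propto\exp(\sum_{\emptyset\ne A\subseteq V}\lambda^\pm_A\sigma_A)$ be distributions on $\{\pm1\}^V$ such that, for all $j\neq k$ and all $k$, respectively,*
$$\sum_{A\ni j,k}\max(|\lambda_A^+|,|\lambda_A^-|)\le J_{jk},\qquad\frac12\sum_{A\ni k}|\lambda_A^+-\lambda_A^-|\le h_k. \tag{A.5}$$
*Let $r>0$ satisfy*
$$r(x)\le r(y)\exp\Big(4\sum_{k\in T(x,y)}g_k\Big)\quad\text{for all }x,y. \tag{A.6}$$
*Then $\log\{\mu^+(r)/\mu^-(r)\}\le L(h,g)$.*

*Proof of Proposition A.1.* We use induction on $|V|$. The claim is trivial for $V=\emptyset$. Suppose that it holds for all smaller sets and fails for $V$.

*Step 1: a maximal violation.* Keep $J$ fixed. Let each of $\lambda_A^+$ and $\lambda_A^-$ vary over the closed interval between their two original values. The first condition in (A.5) holds throughout this compact family. Redefine $h$ so that the second condition is an equality. Let $(r,g)$ vary over all pairs satisfying (A.6) with $g\ge0$, where $r$ is rescaled so that $r(1,\ldots,1)=1$. Define
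$$\Phi=\log\frac{\mu^+(r)}{\mu^-(r)}-L(h,g).$$

By Lemma A.1(a), $\Phi$ is positive at the original point. Call this value $2\delta$. There is $m>0$ such that $\mu^\pm(\sigma)\ge m$ for all $\sigma$ throughout the family, and so $\Phi\le\log(1/m)$. Consequently, for every $\eta>0$, the function $\Phi-\eta\sum_kg_k$ attains its maximum. For all sufficiently small $\eta$, we have $\Phi\ge\delta$ at the maximizer. Neither $\delta$ nor $m$ depends on $\eta$. From now on all quantities, including $p_k$, $q_k$ and $\Lambda_k$, refer to the maximizer.

There is a nonempty set $B$ with $\lambda_B^+\ne\lambda_B^-$, since otherwise $\Phi=0$. Put
$$\chi=\mathrm{sign}(\lambda_B^+-\lambda_B^-)\,\sigma_B,\qquad H=\{\chi=1\},\qquad\nu^\pm=\frac{r\,\mu^\pm}{\mu^\pm(r)},\qquad \Delta^\pm=\nu^\pm(H)-\mu^\pm(H).$$
Also put $\theta_k=Y(\Lambda_k)=(p_k-q_k)/(p_k+q_k)$ and $\Theta=\sum_{k\in B}\theta_k$.

*Step 2: first-order conditions.* Move $\lambda_B^+$ a distance $\varepsilon$ toward $\lambda_B^-$. This tilts $\mu^+$ by $e^{-\varepsilon\chi}$ and changes the log ratio by $-2\varepsilon\Delta^++O(\varepsilon^2)$. It also lowers $h_k$ by $\varepsilon/2$ for each $k\in B$, which by (A.2) changes $L$ by $-2\varepsilon\sum_{k\in B}(p_k-q_k)+O(\varepsilon^2)$. Moving $\lambda_B^-$ toward $\lambda_B^+$ has the same effects, with $\Delta^-$ in place of $\Delta^+$. Maximality gives
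$$\min(\Delta^+,\Delta^-)\ge\sum_{k\in B}(p_k-q_k). \tag{A.7}$$

Next let $\psi$ be a function of the coordinates in $B$ with $|\psi(x)-\psi(y)|\le\sum_{k\in T(x,y)}\theta_k$. Replace $r$ by a multiple of $re^{\varepsilon\psi}$, and replace $g_k$ by $g_k+\varepsilon\theta_k/4$ for $k\in B$. This preserves (A.6). Maximality, (A.2) and $\theta_k\le1$ give
$$\nu^+(\psi)-\nu^-(\psi)\le\sum_{k\in B}\theta_k(p_k+q_k-1)+\eta|V|/4. \tag{A.8}$$

*Step 3: conditioning on $B$.* Fix $x,y\in\{\pm1\}^B$, and let $T=T(x,y)$. The conditional distributions $\mu^+(\cdot\mid x)$ and $\mu^-(\cdot\mid y)$ on $V\setminus B$ have coefficients
$$\sum_{A:\,A\setminus B=A'}\lambda_A^+x_{A\cap B}\qquad\text{and}\qquad\sum_{A:\,A\setminus B=A'}\lambda_A^-y_{A\cap B},$$
for nonempty $A'\subseteq V\setminus B$. By the triangle inequality, they satisfy the first condition in (A.5). The quantity $\frac12|\lambda_A^+x_{A\cap B}-\lambda_A^-y_{A\cap B}|$ equals $\frac12|\lambda_A^+-\lambda_A^-|$ if $A\cap T=\emptyset$, and is at most $\max(|\lambda_A^+|,|\lambda_A^-|)$ otherwise. Hence they satisfy the second condition with $h^T$ in place of $h$.

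By (A.6), $r(x,\cdot)\le\exp(4\sum_{k\in T}g_k)\,r(y,\cdot)$. The induction hypothesis applied to $r(y,\cdot)$, followed by Lemma A.2, gives
$$\frac{\mu^+(r\mid x)}{\mu^-(r\mid y)}\le e^{L(h,g)}\prod_{k\in T(x,y)}\Lambda_k .$$

Consider the ratios of the marginal probabilities on $B$,
$$\xi(x)=\frac{\mu^+(x)}{\nu^+(x)}=\frac{\mu^+(r)}{\mu^+(r\mid x)},\qquad\zeta(y)=\frac{\mu^-(y)}{\nu^-(y)}=\frac{\mu^-(r)}{\mu^-(r\mid y)} .$$
Since $\Phi\ge\delta$, we have $\zeta(y)\le e^{-\delta}\xi(x)\prod_{k\in T(x,y)}\Lambda_k$ for all $x,y$. Therefore the function
$$f(x)=e^{\delta/2}\max_y\Big\{\zeta(y)\prod_{k\in T(x,y)}\Lambda_k^{-1}\Big\}$$
satisfies $e^{\delta/2}\zeta\le f\le e^{-\delta/2}\xi$. It also satisfies the hypothesis of Lemma A.3.

*Step 4: the contradiction.* The bounds on $f$ give
$$\nu^+(1_Hf)\le e^{-\delta/2}\mu^+(H),\qquad\nu^-(1_{H^c}f)\ge e^{\delta/2}\mu^-(H^c).$$
Both $H$ and $H^c$ are nonempty, and $\Delta^-=\mu^-(H^c)-\nu^-(H^c)$. With $c=(1-e^{-\delta/2})m>0$, it follows that
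$$\Delta^+\le\nu^+\{1_H(1-f)\}-c,\qquad\Delta^-\le\nu^-\{1_{H^c}(f-1)\}-c.$$
Take $t$ and $\psi$ from Lemma A.3. By (A.7) and (A.8),
$$\begin{aligned}\sum_{k\in B}(p_k-q_k)&\le t\Delta^++(1-t)\Delta^-\le\Theta+\nu^+(\psi)-\nu^-(\psi)-c\\&\le\sum_{k\in B}\theta_k(p_k+q_k)+\eta|V|/4-c=\sum_{k\in B}(p_k-q_k)+\eta|V|/4-c .\end{aligned}$$
This is impossible when $\eta<4c/|V|$. $\square$

### 2.2 General confounders

Let $\mu^1$ and $\mu^0$ be the distributions of $U$ given $E=1$ and $E=0$. Define $J,h,g$ by (A.1).

**Proposition A.2.** *If a positive function $r$ changes by a factor of at most $e^{4g_k}$ when only $u_k$ changes, then*
$$e^{-L(h,g)}\le\mu^1(r)/\mu^0(r)\le e^{L(h,g)}.$$

*Proof of Proposition A.2.* Apply Lemma A.4 to the dominating measure of $U_1$, discarding a null set if necessary. The four functions are the integrals, over the other coordinates, of
$$p(u\mid E=1),\qquad p(u\mid E=0),\qquad r(u)p(u\mid E=1),\qquad r(u)p(u\mid E=0).$$
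Repeat for $U_2,\ldots,U_K$. If only one point remains for some coordinate, count it twice with half its weight.

We obtain two distributions on a subtable, for which the ratio is no smaller. Their coefficients are $\lambda_A^\pm=\lambda_A\pm\lambda_{A\cup\{E\}}$, except that the weights of the points add the same constant to $\lambda_{\{k\}}^+$ and $\lambda_{\{k\}}^-$. This constant does not enter (A.5). Since
$$\max|\lambda_A\pm\lambda_{A\cup\{E\}}|=|\lambda_A|+|\lambda_{A\cup\{E\}}|,\qquad\tfrac12|\lambda_A^+-\lambda_A^-|=|\lambda_{A\cup\{E\}}|,$$
definition (1) implies (A.5). Proposition A.1 gives the upper bound. Exchanging the exposure levels leaves (1) unchanged and gives the lower bound. $\square$

*Proof of Result 1.* The ratio of the observed to the causal relative risk is $\mu^1(r)/\mu^0(r)$ among the exposed and $\mu^1(r^*)/\mu^0(r^*)$ among the unexposed. Proposition A.2 bounds both. With $\pi=\mathrm P(E=1)$,
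$$\mathrm{RR}^{\rm true}_{ED}=\frac{\pi\mu^1(r^*)+(1-\pi)\mu^0(r^*)}{\pi\mu^1(r)+(1-\pi)\mu^0(r)}\ge\frac{\mu^1(r^*)\{\pi+(1-\pi)/\mathrm{BF}\}}{\mu^0(r)\{\pi\,\mathrm{BF}+1-\pi\}}=\frac{\mathrm{RR}^{\rm obs}_{ED}}{\mathrm{BF}} .$$
Exchanging the exposure levels gives the upper bound.

For sharpness, take any $\pi\in(0,1)$ and $\tau>0$, and let $U=\sigma\in\{\pm1\}^K$ with
$$\mu^1=\mathrm P_{h-g},\qquad\mu^0=\mathrm P_{-h-g},\qquad r(\sigma)=r_0\exp\Big(2\sum_kg_k\sigma_k\Big),\qquad r^*=\tau r,$$
where $r_0>0$ is small enough that all risks are at most one. This model has exactly the parameters (A.1), and all three causal relative risks equal $\tau$. Moreover,
$$\mu^1(r)=r_0\frac{Z(h+g)}{Z(h-g)},\qquad\mu^0(r)=r_0\frac{Z(h-g)}{Z(h+g)},$$
so $\mathrm{RR}^{\rm obs}_{ED}=\tau\,\mathrm{BF}$. Exchanging the exposure levels attains the other bound. $\square$

### 2.3 The implied conditions

**Proposition A.3.** *The series and parallel rules, inequalities (4)–(6), and the high threshold hold.*

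*Proof of Proposition A.3.* For subnetworks sharing only $E$ and $D$, both sums in (2) factorize. For two subnetworks joined at a single node, sign symmetry makes the correlation across that node the product of the two correlations.

Fisher [21] proved that, with nonnegative couplings and zero field, $\langle\sigma_i\sigma_j\rangle$ is at most the sum, over self-avoiding paths from $i$ to $j$, of the products of $\tanh J$ along the path. This gives (4).

By Lemma A.1(b), $t\mapsto L(th,g)$ is concave, and it vanishes at zero. Using also the symmetry of $L$, we get $L(h,g)\le L(th,tg)/t^2$ for $0<t\le1$. Letting $t\to0$ gives
$$L(h,g)\le4\sum_{j,k}h_jg_k\langle\sigma_j\sigma_k\rangle_0 .$$
Let $M$ be the symmetric matrix with entries $Y(\mathrm{OR}_{jk})$ and zero diagonal. Its operator norm is at most $\alpha$. Fisher's bound gives $\langle\sigma_j\sigma_k\rangle_0\le\sum_{n\ge0}(M^n)_{jk}$, and (5) follows.

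For (6), let all strengths inside $S$ and inside its complement tend to infinity. The bounding factor does not decrease, and (2) tends to $\Gamma(S)$. The high threshold follows from monotonicity and the sharpness in Result 1. For independent confounders, the parallel rule gives $\{(\Gamma^*+1)^2/(4\Gamma^*)\}^K=\kappa$, which yields the stated formula. $\square$

## Appendix 3: Results for the Risk Difference

**Proposition A.4.** *If a function $G$ changes by at most $c_k<\infty$ when only $u_k$ changes, then*
$$|\mu^1(G)-\mu^0(G)|\le\sum_kc_k\langle\sigma_k\rangle_h .$$

*Proof of Proposition A.4.* Apply Proposition A.2 with $r=e^{\varepsilon G}$ and $g_k=\varepsilon c_k/4$. By (A.2), $L(h,g)=\varepsilon\sum_kc_k\langle\sigma_k\rangle_h+O(\varepsilon^2)$. Take logarithms, divide by $\varepsilon$, and let $\varepsilon\to0$. $\square$

*Proof of Result 2.* We have $m_k=\langle\sigma_k\rangle_h$ and
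$$\mathrm{RD}^{\rm obs}_{ED}-\mathrm{RD}^{\rm true}_{ED}=\pi\{\mu^1(r)-\mu^0(r)\}+(1-\pi)\{\mu^1(r^*)-\mu^0(r^*)\}.$$
Proposition A.4 bounds both differences. Equality holds for $\mu^1=\mathrm P_h$, $\mu^0=\mathrm P_{-h}$ and $r=r^*=\frac12+\frac12\sum_k\mathrm{RD}_{kD}\sigma_k$. $\square$

## Appendix 4: Relations with Existing Results

### 4.1 The inequalities of Birkhoff and of Ding, Song and Sun

Taking $\mu^1=\mathrm P_{b+h}$, $\mu^0=\mathrm P_{b-h}$ and $G=\sigma_k$ in Proposition A.4 gives
$$\langle\sigma_k\rangle_{b+h}-\langle\sigma_k\rangle_{b-h}\le2\langle\sigma_k\rangle_h$$
for every field $b$. This is the main theorem of [14]. The extensions in [15, 16] also use induction and maximum principles, there for parabolic equations. They compare a ferromagnet in a field with the same ferromagnet in zero field. Here the Ising model bounds every system, as the next proposition makes explicit.

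**Proposition A.5.** *Consider finitely many variables with a positive joint density, and define $\mathrm{OR}_{ij}$ by (1) for all pairs. Every marginal odds ratio $O\ge1$ between two of the variables, $s$ and $t$, satisfies $Y(O)\le\langle\sigma_s\sigma_t\rangle$. The right side refers to the Ising model with zero field and couplings $\frac14\log\mathrm{OR}_{ij}$, which attains the bound.*

*Proof of Proposition A.5.* Restrict $s$ and $t$ to the values being compared, and treat $s$ as the exposure. Reweight the two values of $t$ so that the two conditional probabilities of the first value sum to one. This leaves $O$ unchanged and does not increase the parameters. The two probabilities now differ by $Y(O)$. Apply Proposition A.4 to the indicator of that value, and note that $\langle\sigma_t\rangle_h=\langle\sigma_s\sigma_t\rangle$. $\square$

For a chain of three variables, Proposition A.5 gives $Y(O)\le Y(\mathrm{OR}_{12})Y(\mathrm{OR}_{23})$. This is the finite form of Birkhoff's theorem [13].

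### 4.2 Dobrushin's uniqueness condition

Consider a spin system on a countable, locally finite graph. Each site has an arbitrary state space with an arbitrary finite a priori measure. Each edge contributes a factor $e^{\phi_{jk}}$, with $\phi_{jk}$ bounded and measurable. Suppose that, for all states $a,a',b,b'$,
$$\phi_{jk}(a,b)+\phi_{jk}(a',b')-\phi_{jk}(a,b')-\phi_{jk}(a',b)\le4J_{jk}.$$

**Proposition A.6.** *Every such system has at most one Gibbs measure if and only if the Ising model with couplings $J$ and zero field has a unique Gibbs measure.*

*Proof of Proposition A.6.* The Ising model is one such system, which gives necessity. For sufficiency, fix a finite set $V$ of sites, and treat two boundary conditions as the two exposure levels. Then $\log\mathrm{OR}_{jk}\le4J_{jk}$ and $\log\mathrm{OR}_{Ek}\le4h_k$, where $h_k=\sum_{j\notin V}J_{jk}$. Thus $\langle\sigma_k\rangle_h$ is the Ising magnetization with plus boundary condition. Under uniqueness it tends to zero as $V$ increases to the whole graph.

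By Proposition A.4, the conditional expectation of any bounded function of finitely many sites then becomes independent of the boundary condition, uniformly. Hence any two Gibbs measures coincide. $\square$

On the square lattice with constant $J$, Ising uniqueness holds exactly when $e^{4J}\le3+2\sqrt2$ [22]. Dobrushin's condition, applied with only this information, requires $4\tanh J<1$, or $e^{4J}<25/9$. Intermediate criteria rest on counting self-avoiding walks; see [23] for two-state systems and [24] for multi-state systems. Proposition A.6 shows that no criterion based only on the numbers $J_{jk}$ can go beyond the Ising threshold, and that this threshold is always reached.

## References

1. Cornfield J, Haenszel W, Hammond EC, et al. Smoking and lung cancer: recent evidence and a discussion of some questions. *J Natl Cancer Inst* 1959;22:173–203.
2. Bross IDJ. Spurious effects from an extraneous variable. *J Chronic Dis* 1966;19:637–647.
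3. Lee WC. Bounding the bias of unmeasured factors with confounding and effect-modifying potentials. *Stat Med* 2011;30:1007–1017.
4. Ding P, VanderWeele TJ. Sensitivity analysis without assumptions. *Epidemiology* 2016;27:368–377. arXiv:1507.03984.
5. VanderWeele TJ, Ding P. Sensitivity analysis in observational research: introducing the E-value. *Ann Intern Med* 2017;167:268–274.
6. Sjölander A. A note on a sensitivity analysis for unmeasured confounding, and the related E-value. *J Causal Inference* 2020;8:229–248.
7. Sjölander A. Sharp bounds for causal effects based on Ding and VanderWeele's sensitivity parameters. *J Causal Inference* 2024;12.
8. Smith LH, Mathur MB, VanderWeele TJ. Multiple-bias sensitivity analysis using bounds. *Epidemiology* 2021;32:625–634.
9. Fewell Z, Davey Smith G, Sterne JAC. The impact of residual and unmeasured confounding in epidemiologic studies: a simulation study. *Am J Epidemiol* 2007;166:646–655.
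10. Groenwold RHH, Sterne JAC, Lawlor DA, et al. Sensitivity analysis for the effects of multiple unmeasured confounders. *Ann Epidemiol* 2016;26:605–611.
11. Ioannidis JPA, Tan YJ, Blum MR. Limitations and misinterpretations of E-values for sensitivity analyses of observational studies. *Ann Intern Med* 2019;170:108–111.
12. Wright S. The method of path coefficients. *Ann Math Stat* 1934;5:161–215.
13. Birkhoff G. Extensions of Jentzsch's theorem. *Trans Am Math Soc* 1957;85:219–227.
14. Ding J, Song J, Sun R. A new correlation inequality for Ising models with external fields. *Probab Theory Relat Fields* 2023;186:477–492.
15. Abdelghani O, Bauerschmidt R, Bodineau T, Dagallier B. The Ding–Song–Sun inequality for a class of even ferromagnets. arXiv:2609.08980, 2026.
16. Ho FH. The Ding–Song–Sun inequality via a maximum principle. arXiv:2609.10528, 2026.
17. Lebowitz JL. GHS and other inequalities. *Commun Math Phys* 1974;35:87–92.
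18. Dobrushin RL. The description of a random field by means of conditional probabilities and conditions of its regularity. *Theory Probab Appl* 1968;13:197–224.
19. Kelly DG, Sherman S. General Griffiths' inequalities on correlations in Ising ferromagnets. *J Math Phys* 1968;9:466–484.
20. Fortuin CM, Kasteleyn PW, Ginibre J. Correlation inequalities on some partially ordered sets. *Commun Math Phys* 1971;22:89–103.
21. Fisher ME. Critical temperatures of anisotropic Ising lattices. II. General upper bounds. *Phys Rev* 1967;162:480–485.
22. Friedli S, Velenik Y. *Statistical Mechanics of Lattice Systems*. Cambridge University Press, 2017.
23. Zhang J, Liang H, Bai F. Approximating partition functions of two-state spin systems. arXiv:0911.5486, 2009.
24. Li Z, Yang K. Spatial mixing and deterministic approximate counting of multi-spin systems beyond bounded degree graphs. arXiv:2609.12352, 2026.
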